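\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sph}{\mathbb{S}^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\K}{\widetilde K}
\newcommand{\Pos}{\widetilde{Pos}}
\newcommand{\Sq}{\widetilde{Sq}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vr}{vr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{When Most Convex Forms Are Not Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blekherman bounded the volume of the cone of convex forms from below and deduced that, in fixed degree and sufficiently many variables, most convex forms are not sums of squares. We find the volume radius of the base of this cone, up to absolute constants, for every number of variables $n$ and every degree $2d$. We then show that nine variables are enough for his conclusion: the proportion of convex forms that are sums of squares tends to $0$ whenever $n\ge9$, $d\ge2$ and $n+d\to\infty$. For $n\le7$ the conclusion is reversed, and the proportion tends to $1$. For fixed $n\ge6$, a typical convex form of average $1$ on the sphere becomes a sum of squares exactly when its average is shifted to $d^{(n-8)/4+o(1)}$ or more. Thus $n=8$ is critical, and it is the one case that we leave undecided.
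\end{abstract}
\maketitle

\section{Introduction and Results.}

Let $B$ be a convex body in an $N$-dimensional Euclidean space with unit ball $\Sigma$. Its volume radius is
$$\vr B=\left(\frac{\Vol B}{\Vol\Sigma}\right)^{1/N}.$$
We write $X$ for a uniformly distributed point of $B$ and $\Gamma$ for the covariance operator of $X$. When the origin is interior to $B$, the gauge of $B$ is $g(x)=\min\{t\ge0: x\in tB\}$.

Suppose that $B$ is invariant under a compact group of isometries, and that the space splits into pairwise non-isomorphic nontrivial irreducible summands. Then $\E X=0$ and $\Gamma$ is a scalar on each summand. The volume of $B$ reflects only a weighted geometric mean of these scalars, so it says little about a summand of small relative dimension. For forms of high degree, the obstruction to being a sum of squares lies in just such a summand. We therefore need bounds on individual variances.

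\subsection{General Bounds.}
The lower bound asks only that a typical point can be moved both ways along some direction, which may depend on the point arbitrarily.

\begin{prop}\label{lower}
Let $N\ge2$, let $\theta$ be a unit vector and let $W>0$. Suppose that with probability at least $p$ there is a vector $v$ with $X\pm v\in B$ and $\ip{\theta}{v}\ge W$. Then
$$\Var\ip{\theta}{X}\ge\frac{p^2W^2}{4eN}.$$
\end{prop}

The upper bound involves the normals to $B$. It is well suited to duals of orbitopes and their sections, whose normals are known explicitly.

\begin{prop}\label{upper}
If $\E X=0$, then $N\,\E\ip{\nabla g(X)}{\theta}^2\le\ip{\Gamma^{-1}\theta}{\theta}$ for every $\theta$.
\end{prop}

Proposition \ref{upper} goes in the direction opposite to the Cram\'er--Rao inequality of \cite{LYZ}. It is an auxiliary result, for which we claim no novelty. It comes from the moment measure method and the tensor estimate used in the recent proof of the logarithmic Brunn--Minkowski inequality \cite{OAI}; see also \cite{HZ,LSX}. We include a derivation because we need this precise statement for bodies without central symmetry.

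\subsection{Nonnegative Forms and Sums of Squares.}
Put $k=2d$, and let $P_{n,k}$ be the space of real forms of degree $k$ in $n$ variables. We identify a form with its restriction to $\sph$, so the constant $1$ stands for $(x_1^2+\dots+x_n^2)^d$. The inner product is that of $L^2(\sigma)$, where $\sigma$ is the uniform probability measure on $\sph$. Let $H_j$ be the space of spherical harmonics of degree $j$, and let $h_j=\dim H_j$. The forms of average zero make up the space
$$M=H_2\oplus H_4\oplus\dots\oplus H_k,\qquad D=\dim M=\binom{n+k-1}{k}-1.$$
Let $\Pos$, $\Sq$ and $\K$ consist of those $f\in M$ for which the form $1+f$ is, respectively, nonnegative, a sum of squares, and convex. These are translated bases of the three cones, and $\Pos$ contains the other two.

Blekherman \cite{B1} proved that for fixed $d$ the radii $\vr\Pos$ and $\vr\Sq$ have orders $n^{-1/2}$ and $n^{-d/2}$. His main theorem on convex forms \cite[Theorem 1.2]{B2}, converted to the $L^2$ metric by the comparison of metrics in the same paper, reads
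\begin{equation}\label{old}
\vr\K\ge\frac{c}{d\sqrt{n\ln(2d+1)}}.
\end{equation}
Hence for fixed $d\ge2$ and $n\to\infty$ almost no convex form is a sum of squares. According to Saunderson \cite{S}, this argument needs more than $2.7\cdot10^{10}$ variables for quartics. Saunderson gave an explicit convex quartic in $272$ variables that is not a sum of squares. In the other direction, all convex quaternary quartics are sums of squares by El Khadir \cite{EK}, and all convex ternary sextics are by Mao and Wang \cite{MW}. None of these results addresses a typical convex form when $n$ is fixed and the degree grows.

\subsection{Convex Forms.}
We write $a\asymp b$ if $a/b$ lies between two positive constants. Our first theorem gives the true order of the left side of \eqref{old}.

\begin{theorem}\label{volthm}
For all $n\ge2$ and $d\ge1$, with absolute constants,
$$\vr\K\asymp\frac{n}{n+d}\,\vr\Pos\asymp\frac{\sqrt n}{(n+d)\sqrt{\ln(1+\min(n,d))}}.$$
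\end{theorem}

This improves \eqref{old} by a factor of order at least $\min(n,d)$. It also shows that convex and nonnegative forms have comparable volume radii precisely when $d=O(n)$.

Our main result concerns the proportion
$$\pi(n,d)=\frac{\Vol(\K\cap\Sq)}{\Vol\K}$$
of convex forms that are sums of squares.

\begin{theorem}\label{main}
\textup{(a)} If $n+d\to\infty$ with $n\ge9$ and $d\ge2$, then $\pi(n,d)\to0$. In fact $\pi(n,d)^{1/h_{2d}}\to0$.

\textup{(b)} If $2\le n\le7$ and $d\to\infty$, then $\pi(n,d)\to1$.
\end{theorem}

The location of the threshold is explained by the gauge of $\Sq$,
$$\zeta(f)=\min\{t\ge0: t+f\text{ is a sum of squares}\},\qquad f\in M.$$

\begin{theorem}\label{exponent}
Fix $n\ge6$ and let $X$ be uniformly distributed in $\K$. As $d\to\infty$,
$$\frac{\ln\zeta(X)}{\ln d}\longrightarrow\frac{n-8}{4}\qquad\text{in probability.}$$
\end{theorem}

For $n=8$ the exponent vanishes, and our estimates do not determine the behavior of $\pi(8,d)$.

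Section \ref{general} contains the two variance bounds, and Section \ref{volume} the proof of Theorem \ref{volthm}. In Section \ref{harm} we estimate the harmonic components of a random convex form. Section \ref{sos} compares them with those of sums of squares.

\section{Variance Bounds for Convex Bodies.}\label{general}

We first list the results from convex geometry used in the paper. Then we derive Proposition \ref{lower} from the nonnegativity of mixed volumes, and Proposition \ref{upper} from an inequality for smooth log-concave measures. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless we say otherwise.

\subsection{Quoted Results.}
Let $Z$ be a centered log-concave random vector in $\R^N$ with density $\rho$ and covariance $\Gamma$. Linear images of $Z$ are again log-concave. For statements given without a reference see \cite{BGVV}.

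\begin{itemize}
\item[(F1)] $(\det\Gamma)^{1/2N}(\sup\rho)^{1/N}\asymp1$. The lower bound is elementary, and the upper bound is the slicing theorem of Klartag and Lehec \cite{KL}. For a convex body it says that $(\det\Gamma)^{1/2N}\asymp\vr B/\sqrt N$.
\item[(F2)] If $\Gamma=I$, then $\Var u(Z)\le C\ln(N+1)\,\E|\nabla u(Z)|^2$ for smooth $u$ \cite{K}.
\item[(F3)] If $\Gamma=I$, then $\rho(z)\le C_Ne^{-c_N|z|}$. If $N=1$, then $\E Z^2\le C(\E|Z|)^2$, so $Z\ge-1$ implies $\E Z^2\le C$.
\item[(F4)] A body $\{x\in\R^N:|\ip{a_i}{x}|\le1,\ i\le m\}$ with all $|a_i|\le R\sqrt N$ has volume radius at least $c/(R\sqrt{\ln(2+m/N)})$. This is due to Carl--Pajor and Gluskin; see \cite{BP}.
\item[(F5)] (Urysohn) $\vr B\le CN^{-1/2}\,\E\max_{x\in B}\ip{G}{x}$, where $G$ is a standard Gaussian vector.
\item[(F6)] (Rogers--Shephard) If $P$ is an orthogonal projection of rank $h$ and $X$ is uniform in $B$, then the density of $PX$ is at most $\binom Nh/\Vol(PB)$.
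\end{itemize}

\subsection{The Lower Bound.}
We shift in two opposite directions so that the first order losses cancel, as in arguments of Mermin--Wagner type.

\begin{proof}[Proof of Proposition \ref{lower}]
Assume $\E X=0$. Let $\rho$ be the density of $\ip\theta X$ and let $B_t$ be the section of $B$ at height $\ip\theta x=t$. After shortening $v$ we may suppose that $\ip\theta v=W$. The points of $B_t$ that admit such a $v$ form the set $\frac12B_{t+W}+\frac12B_{t-W}$.

When this set is nonempty, $Q(s,s')=\Vol_{N-1}(sB_{t+W}+s'B_{t-W})$ is a homogeneous polynomial of degree $N-1$ in $s,s'\ge0$ with nonnegative coefficients. Put $\alpha=N^{-1/2}$. By convexity of $B$ and the Cauchy--Schwarz inequality,
$$\Vol B_{t+\alpha W}\cdot\Vol B_{t-\alpha W}\ge Q\left(\tfrac{1+\alpha}2,\tfrac{1-\alpha}2\right)Q\left(\tfrac{1-\alpha}2,\tfrac{1+\alpha}2\right)\ge(1-\alpha^2)^{N-1}Q\left(\tfrac12,\tfrac12\right)^2.$$
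Since $(1-\alpha^2)^{N-1}\ge1/e$, integration in $t$ gives
$$p\le\sqrt e\int\sqrt{\rho(t+\alpha W)\rho(t-\alpha W)}\,dt\le2\sqrt{e\,\Prob(|\ip\theta X|\ge\alpha W)}.$$
In the last step we applied Cauchy--Schwarz on each half-line. Chebyshev's inequality finishes the proof.
\end{proof}

\subsection{The Upper Bound.}

\begin{lemma}\label{smooth}
Let $\mu=e^{-V}dx$ be a centered probability measure on $\R^N$ with covariance $\Gamma$. Suppose that $V=U_0+\dots+U_m$, where the $U_i$ are smooth, convex and not affine, and $\nabla^2U_0\succeq\eps I$ for some $\eps>0$. Suppose also that the $U_i$ and their first two derivatives lie in $L^2(\mu)$. Then, with $\E$ denoting the integral against $\mu$,
$$\sum_{i=1}^m\frac{\big(\E\,\partial_\theta U_i-\E\,\ip{\Gamma^{-1}\theta}{x}U_i\big)^2}{\E\ip{x}{\nabla U_i}}\le\ip{\Gamma^{-1}\theta}{\theta}.$$
\end{lemma}

\begin{proof}
\emph{Moment coordinates.} By \cite{CK} there is a convex function $\varphi$ such that $x=\nabla\varphi(y)$ pushes $e^{-\varphi(y)}dy$ forward to $\mu$. Uniform convexity of $V$ implies that $\varphi$ is finite with $\nabla^2\varphi\preceq\eps^{-1}I$; see \cite[Corollary 2.4]{F} and its proof. Repeated use of \cite[Theorem 1]{CF} shows that $\varphi$ is smooth and that $\nabla\varphi$ is a diffeomorphism of $\R^N$.

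Put $\tau(x)=\nabla^2\varphi(y)$. We sum over repeated indices and write
$$\partial_i=\partial/\partial x_i,\qquad\delta_i=\partial_i-\partial_iV,\qquad Lu=\delta_i(\tau_{ij}\partial_ju).$$
The adjoint of $\partial_i$ in $L^2(\mu)$ is $-\delta_i$, and $\partial_j\delta_i=\delta_i\partial_j-V_{ij}$. Since $\partial/\partial y_a=\tau_{ai}\partial_i$, the tensor $S_{abc}=\tau_{ai}\partial_i\tau_{bc}$ is the third derivative of $\varphi$, so it is symmetric. Differentiating $\ln\det\nabla^2\varphi=V(\nabla\varphi)-\varphi$ once and twice in $y$ gives
\begin{equation}\label{MA}
\delta_i\tau_{ia}=-x_a,\qquad L\tau_{ab}=(\tau\,\nabla^2V\,\tau)_{ab}-\tau_{ab}+\partial_i\tau_{bl}\,\partial_l\tau_{ia}.
\end{equation}
In particular $Lu=\tau_{ij}\partial_i\partial_ju-x_i\partial_iu$. For smooth vector fields $u,u'$ that are constant outside a compact set, two integrations by parts give
\begin{equation}\label{boch}
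\E\,(\delta_iu_i)(\delta_ju'_j)=\E\,[\partial_ju_i\,\partial_iu'_j+V_{ij}u_iu'_j].
\end{equation}

\emph{The tensor estimate.} Fix $f\in C_c^\infty(\R^N)$ and set
$$F=\nabla^2f,\quad A=\tau F,\quad T=\tau F\tau,\quad v=\tau\nabla(L+1)f,\quad A'=(\partial_jv_i)_{ij},\quad w=\delta_iv_i=L(L+1)f.$$
We have $v_i=\delta_lT_{li}$, since both sides equal $\tau_{il}(\tau_{ab}f_{abl}-x_af_{al})+S_{iab}f_{ab}$. We claim that
\begin{equation}\label{tensor}
\E\tr A'^2\ge Q:=\E\tr(\nabla^2V\,\tau F\tau F\tau).
\end{equation}
The matrices $A\tau$ and $A'\tau$ are symmetric, so $A+A'$ has real eigenvalues and $\tr(A+A')^2\ge0$. By \eqref{boch},
$$-\E\tr AA'=\E\,(\delta_jA_{ji})(\delta_lT_{li})=Q+\E\,\partial_lA_{ji}\,\partial_jT_{li}.$$
Hence $\E\tr A'^2-Q\ge2\,\E\,\partial_lA_{ji}\partial_jT_{li}+Q-\E\tr A^2$. To evaluate $Q-\E\tr A^2$, pair the second identity in \eqref{MA} with $F\tau F$ and integrate by parts. This gives
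$$\E\tr A'^2-Q\ge\E\big[2\,\partial_lA_{ji}\,\partial_jT_{li}-S_{iab}\,\partial_i(F\tau F)_{ab}-\partial_i\tau_{bl}\,\partial_l\tau_{ia}\,(F\tau F)_{ab}\big].$$
The integrand is invariant under linear changes of coordinates. At a given point we may thus assume $\tau=I$ and $F=\operatorname{diag}(\lambda_i)$. Writing $S$ for $S_{ijl}$, the integrand becomes
$$\sum_{i,j,l}\Big[2(f_{ijl}+\lambda_iS)\big(f_{ijl}+(\lambda_i+\lambda_l)S\big)-(\lambda_i+\lambda_j)f_{ijl}S-\lambda_i\lambda_jS^2-\lambda_i^2S^2\Big].$$
By the symmetry of $f_{ijl}$ and $S_{ijl}$ this equals $\frac12\sum(2f_{ijl}+(\lambda_i+\lambda_j)S_{ijl})^2\ge0$, which proves \eqref{tensor}.

For $U=U_i$ we have $\E\,wU=\E\tr(\nabla^2U\,\tau F\tau)$, and $\E\tr(\tau\nabla^2U)=\E\ip x{\nabla U}$ by \eqref{MA}. As $\nabla^2U\succeq0$, Cauchy--Schwarz gives
$$(\E\,wU)^2\le\E\ip x{\nabla U}\cdot\E\tr(\nabla^2U\,\tau F\tau F\tau).$$
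Sum over $i$, use \eqref{tensor}, and apply \eqref{boch} with $u=u'=v+\theta$. We obtain
\begin{equation}\label{forw}
\sum_{i=1}^m\frac{(\E\,wU_i)^2}{\E\ip x{\nabla U_i}}\le Q\le\E\tr A'^2\le\E\,(w-\partial_\theta V)^2.
\end{equation}

\emph{Density.} The operator $L$ is the $\mu$-weighted Laplacian of the metric $\tau^{-1}\succeq\eps I$, which is complete. All its powers are therefore essentially self-adjoint on $C_c^\infty$ \cite{C}, and so is $L(L+1)$. Suppose that $u\in L^2(\mu)$ is orthogonal to every $w$ as above. Then there are $f_r\in C_c^\infty$ with $f_r\to u$ and $L(L+1)f_r\to0$ in $L^2(\mu)$. Since $\E\tr(\tau\nabla^2f_r)^2=\E f_rL(L+1)f_r\to0$, the function $u$ is affine.

Thus the inequality between the two ends of \eqref{forw} extends to all $w\in L^2(\mu)$ orthogonal to the affine functions. One such function is $w=\partial_\theta V-\ip{\Gamma^{-1}\theta}x$, and it yields the lemma.
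\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
When centered convex bodies converge to $B$, the gradients of their gauges converge boundedly almost everywhere. So we may assume that $B$ is a polytope, with facets $F_i$ given by $\ip{a_i}x=1$. For $t\ge1$ put
$$U_i=e^{t(\ip{a_i}x-1)},\qquad U_0=|x|^2/t+\text{const},$$
and apply Lemma \ref{smooth} to the resulting probability measure, translated by its centroid $b_t$.

Let $t\to\infty$. The bound $\sum_{i\ge1}U_i\ge g-1$ justifies dominated convergence in what follows. The measure tends to the uniform measure on $B$ together with its moments, so $b_t\to0$. Also $\E(1+|x|)U_i\to0$ and $\E\,U_i\ln U_i\to0$. Using $U_i$ as the coordinate normal to $F_i$, we find
$$t\,\E U_i\longrightarrow c_i:=\frac{\Vol_{N-1}F_i}{|a_i|\Vol B}=N\,\Prob(\nabla g(X)=a_i).$$
Therefore $\E\,\partial_\theta U_i\to c_i\ip{a_i}\theta$ and
$$\E\ip{x-b_t}{\nabla U_i}=(1-\ip{a_i}{b_t})\,t\,\E U_i+\E\,U_i\ln U_i\longrightarrow c_i.$$
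In the limit the lemma states that $\sum c_i\ip{a_i}\theta^2\le\ip{\Gamma^{-1}\theta}\theta$.
\end{proof}

\section{The Volume of Convex Forms.}\label{volume}

As in \cite{B2}, we describe $\K$ by linear inequalities coming from the Hessian. We rescale them so that the form $1$ has the same slack in all of them, and compute their lengths. Counting the inequalities then gives the lower bound of Theorem \ref{volthm}. For the upper bound we map $\K$ into $\Pos$ by an operator of large determinant.

\subsection{The Normalized Hessian.}
For $x\in\sph$ the Hessian of the form $1$ is $k(I-xx^T)+k(k-1)xx^T$. Let $R(x)$ be its inverse square root. For $f\in P_{n,k}$ and $y\in\sph$ put
$$A_f(x)=R(x)\,\nabla^2f(x)\,R(x),\qquad b_f(x,y)=y^TA_f(x)y.$$
Then $\K=\{f\in M:b_f\ge-1\}$, and the gauge of $\K$ is $g(f)=\max(-b_f)$. Write $y=e\cos\alpha+x\sin\alpha$ with $e$ a unit vector orthogonal to $x$, and let $u(t)=f(x\cos t+e\sin t)$. By homogeneity of $f$,
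\begin{equation}\label{b}
b_f(x,y)=u(0)+\frac{\sqrt{k-1}\,\sin2\alpha}{k}\,u'(0)+\frac{\cos^2\alpha}{k}\,u''(0).
\end{equation}
We will use the numbers
$$\lambda_j=\frac{j(j+n-2)}{n-1},\qquad\kappa=\frac{\lambda_k}{k}\asymp\frac{n+d}{n}.$$

\begin{lemma}\label{length}
For $j=2,4,\dots,k$, the functional $f\mapsto b_f(x,y)$ on $H_j$ has squared norm $h_jm_j(\alpha)$, where $m_j(\alpha)\le5\kappa^2$. If $n\ge3$, then
$$m_j(\alpha)\ge\max\left(\frac1{12},\ \frac{\lambda_j^2\cos^4\alpha}{4k^2}\right).$$
\end{lemma}

\begin{proof}
The reproducing kernel of $H_j$ is $h_jG_j(\ip x{x'})$, where $G_j$ is the Gegenbauer polynomial normalized by $G_j(1)=1$. It is positive definite, so $G_j(\cos t)=\E e^{i\ell t}$ for an integer random variable $\ell$. By \eqref{b},
$$m_j(\alpha)=\E\left(1-\frac{\ell^2\cos^2\alpha}{k}\right)^2+\frac{(k-1)\sin^22\alpha}{k^2}\,\E\ell^2.$$
From $G_j'(1)=\lambda_j$ and $G_j''(1)=\frac{n-1}{n+1}\lambda_j(\lambda_j-1)$ we get
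$$\E\ell^2=\lambda_j,\qquad\E\ell^4=\lambda_j+3G_j''(1)\le3\lambda_j^2,\qquad\Var\ell^2=\frac{2n-4}{n+1}\lambda_j(\lambda_j-1).$$
Thus $m_j\le1+3\kappa^2+\kappa\le5\kappa^2$. For $n\ge3$ we have $\Var\ell^2\ge\lambda_j^2/4$, because $\lambda_j\ge2$. Finally, for any $s$ the quantity $\E(1-s\ell^2)^2$ is at least $\Var\ell^2/\E\ell^4$ and at least $s^2\Var\ell^2$.
\end{proof}

\begin{lemma}\label{vollow}
$\displaystyle\vr\K\ge\frac{c}{\kappa\sqrt{n\ln(1+\min(n,d))}}$ \ and \ $\displaystyle\vr(\K\cap H_k)\ge\frac{c}{\kappa\sqrt{n\ln k}}$.
\end{lemma}

\begin{proof}
On the sphere, $b_f$ is a polynomial of degree at most $k+2$ in $x$ and a quadratic form in $y$. Take a $1/(2k+4)$-net for $x$ and a $1/4$-net for $y$. Their product has $m\le C^nk^{n-1}$ points. By Bernstein's inequality on great circles, $\max|b_f|$ is at most $4$ times the maximum over these points. So $\K$ contains every $f\in M$ with $|b_f|\le1/4$ at the $m$ points.

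Now apply (F4) in $M$ and in $H_k$, with $R=4\sqrt5\,\kappa$ from Lemma \ref{length}. For the first bound note that $D+1\ge\max(1,k/n)^{n-1}$, whence $m/D\le C^n\min(n,k)^{n-1}$.
\end{proof}

\subsection{Comparison with Nonnegative Forms.}

\begin{lemma}\label{compare}
$\vr\K\le C\kappa^{-1}\vr\Pos$.
\end{lemma}

\begin{proof}
Fix $s=\cos^2\alpha\in[0,1]$ and average \eqref{b} over $e$. The result is $f+s\Delta f/(k(n-1))$, where $\Delta$ is the spherical Laplacian. This operator maps $\K$ into $\Pos$, and acts on $H_j$ as $1-s\lambda_j/k$. For every $u>0$ we have $\int_0^1\ln|1-su|\,ds\ge\ln u-2$. Moreover $\lambda_j/k\ge\kappa(j/k)^2$. Since $h_j$ is nondecreasing,
\begin{equation}\label{cheb}
\sum_j\frac{h_j}{D}\ln\frac kj\le\frac1d\sum_{i=1}^d\ln\frac di\le1.
\end{equation}
Hence for some $s$ the determinant of the operator has absolute value at least $(e^{-4}\kappa)^D$.
\end{proof}

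To finish we need the upper bound of \cite{B1} in a form that is uniform in the degree.

\begin{lemma}\label{pos}
$\vr\Pos\le C/\sqrt{n\ln(1+\min(n,d))}$.
\end{lemma}

\begin{proof}
If $Z$ is uniform in $\Pos$, then $Z(x)\ge-1$ is centered and log-concave, so $\E\|Z\|_2^2\le C$ by (F3). Thus $P_0=\Pos\cap\{\|f\|_2\le C\}$ carries at least half of the volume of $\Pos$. This proves the lemma for bounded $n$. For bounded $d$ it is contained in \cite{B1}. We may therefore assume that $n$ and $k$ exceed a large absolute constant.

The reproducing kernel of $P_{n,k}$ is $(D+1)\rho(\ip x{x'})$, where $\rho=C_k^{n/2}/C_k^{n/2}(1)$ is a Gegenbauer polynomial. Let $\xi$ be a standard Gaussian vector of $P_{n,k}$ divided by $\sqrt{D+1}$. It is a Gaussian field with covariance $\rho$. Put $\beta^2=\frac1{10}n\ln\min(n,k)$ and define $r$ by
$$e^{-\beta\xi-\beta^2/2}=1-\beta\xi+r.$$
The field $r$ has covariance $e^{\beta^2\rho}-1-\beta^2\rho$. So the expected squared norm of its projection to $P_{n,k}$ is at most
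$$\eta^2=\beta^4(D+1)\int|\rho(t)|^3e^{\beta^2|\rho(t)|}\,d\sigma,\qquad t=x_1.$$
For $f\in P_0$ we have $\ip{1+f}{e^{-\beta\xi-\beta^2/2}}\ge0$. It follows that $\beta\,\E\max_{f\in P_0}\ip f\xi\le1+C\eta$. By (F5) it remains to prove that $\eta\le C$.

Put $\Lambda=k(k+n)$ and $\lambda=\rho'(1)=\Lambda/(n+1)\ge k$. We claim that
\begin{equation}\label{profile}
|\rho(t)|\le\max(|t|^\lambda,n^{-3}),\qquad|t|\le1.
\end{equation}
Let $\pm t_i$ be the zeros of $\rho$. To the right of all of them, Bernoulli's inequality gives $\rho(t)=\prod\big(1-\frac{1-t^2}{1-t_i^2}\big)\le t^\lambda$. The function $y(\gamma)=\rho(\cos\gamma)$ solves $y''+n\cot\gamma\,y'+\Lambda y=0$. So $u=-y'/y$ solves $u'=u^2-nu\cot\gamma+\Lambda$ with $u(0)=0$. Define $\gamma_1$ by $\tan\gamma_1=n/(2\sqrt\Lambda)$. Before $\gamma_1$ the function $u$ cannot reach $\sqrt\Lambda$, as its derivative would be negative there. Hence $y>0$ and $0\le u\le\sqrt\Lambda$ on $[0,\gamma_1]$. On $[\gamma_1,\pi/2]$ the quantity $y^2+y'^2/\Lambda$ decreases, so there
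$$|y|\le\sqrt2\cos^\lambda\gamma_1=\sqrt2\left(1-\frac{n^2}{(2k+n)^2}\right)^{\lambda/2}.$$
This is at most $\sqrt2e^{-cn}$ if $k\ge n/100$, and at most $\sqrt2(4k/n)^{k/2}\le Cn^{-5}$ if $10\le k\le n/100$. This proves \eqref{profile}.

Since $(D+1)\int\rho^2d\sigma=1$, the set where $|\rho|\le n^{-3}$ contributes at most $e\beta^4n^{-3}\le C$ to $\eta^2$. On its complement $\Omega$ we have $n^{-3}<|\rho|\le|t|^\lambda\le t^k$. Let $\delta$ be a small absolute constant.

Suppose first that $k\le\delta n$. The density of $t$ is at most $\sqrt n(1-t^2)^{(n-3)/2}$. The series for the logarithm gives $-\ln(1-t^2)\ge\frac12t^k\ln k$, so $e^{\beta^2t^k}(1-t^2)^{(n-3)/2}\le e^{-nt^2/4}$. Hence $\Omega$ contributes at most
$$2\beta^4\sqrt n\,(2en/k)^k\max_t\,t^{3k}e^{-nt^2/4}\le2\beta^4\sqrt n\,(Ck/n)^{k/2}\le C.$$
Suppose next that $k>\delta n$. Then $D+1\le(Ck/n)^{n-1}$. On $\Omega$ we have $1-t^2\le12n\ln n/k^2$, so $\sigma(\Omega)\le(12n\ln n/k^2)^{(n-1)/2}$. Hence $\Omega$ contributes at most $\beta^4n^{n/10}(C\ln n/n)^{(n-1)/2}\le C$.
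\end{proof}

\begin{proof}[Proof of Theorem \ref{volthm}]
Lemmas \ref{vollow}, \ref{compare} and \ref{pos} form a chain of inequalities whose two ends have the same order.
\end{proof}

\section{Harmonic Components of a Random Convex Form.}\label{harm}

From now on $X$ is uniform in $\K$. Let $X_j$ be its component in $H_j$ and let $\en_j=\E\|X_j\|_2^2$. Then $\Gamma$ acts on $H_j$ as $\en_j/h_j$. We bound all the $\en_j$ from above using Proposition \ref{upper}. To bound $\en_k$ from below, we show that the points where the Hessian of $1+X$ is nearly singular are sparse. We then alter a harmonic of degree $k$ so that it almost vanishes near these points, and apply Proposition \ref{lower}.

In this section $n$ is fixed and $k\to\infty$. Constants may depend on all fixed parameters. \emph{With high probability} means with probability tending to $1$.

We use two standard tools. The first is Banach's theorem \cite{Ba}: the symmetric $k$-linear form of $f\in P_{n,k}$ has norm $\|f\|_\infty=\max_{\sph}|f|$. In particular, derivatives of $f$ of order $r$ are at most $k^r\|f\|_\infty$ on the sphere. The same bound follows for forms with values in a Hilbert space. For the second, let $Y(x)$ be a polynomial of degree $O(k)$ in $x$ that depends linearly on $X$. By (F3) and a union bound over a net,
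\begin{equation}\label{sup}
\max_{\sph}|Y|\le C\ln k\cdot\max_{x\in\sph}\big(\E|Y(x)|^2\big)^{1/2}\quad\text{with high probability.}
\end{equation}

\subsection{Upper Bounds.}

\begin{prop}\label{enup}
For fixed $n\ge3$ and $j=2,4,\dots,k$ we have $\displaystyle\en_j\le C\,\frac{h_j}{D}\min\left(1,\frac{k^2}{j^4}\right)$.
\end{prop}

\begin{proof}
Let $(x,y)$ minimize $b_X$, and let $\alpha$ be the corresponding angle. Almost surely $\nabla g(X)$ is the functional $f\mapsto-b_f(x,y)$. Summing Proposition \ref{upper} over an orthonormal basis of $H_j$ gives
\begin{equation}\label{enm}
\en_j\le\frac{h_j}{D\,\E\,m_j(\alpha)}.
\end{equation}
By Lemma \ref{length} this yields $\en_j\le12h_j/D$. The rest of the proposition follows in the same way once we show that $\sin\alpha\to0$ in probability.

For a fixed orthonormal pair $(x',e)$, (F3) gives $\sum\en_jm_j(0)=\Var b_X(x',e)\le C$. Hence $\sum j^4\en_j\le Ck^2$. We have $A_X(x')x'=X(x')x'+\frac{\sqrt{k-1}}k\nabla_{\sph}X(x')$, and therefore
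$$\E|A_X(x')x'|^2\le C\sum_j\en_j\,(1+j^2/k)\le Ck^{-1/3}.$$
Here we used $\en_j\le12h_j/D\le Cj^{n-2}k^{1-n}$ for $j\le k^{2/3}$, and $\sum j^4\en_j\le Ck^2$ for larger $j$. By \eqref{sup}, $\max_{x'}|A_X(x')x'|\to0$ in probability.

At the minimizer $A_X(x)y=-g(X)y$, so $g(X)|\sin\alpha|=|\ip{A_X(x)x}y|$. Since $\Prob(g(X)\le1/2)=2^{-D}$, we conclude that $\sin\alpha\to0$ in probability.
\end{proof}

For the rest of the section let $n\ge6$ and $m=n-1$. Since $h_j/D\asymp j^{n-2}k^{1-n}$, Proposition \ref{enup} and \eqref{sup} give
\begin{equation}\label{flat}
\E X(x)^2=\sum_j\en_j\le Ck^{-2},\qquad\|X\|_\infty\le\frac{C\ln k}{k}\quad\text{with high probability.}
\end{equation}

\subsection{Where the Hessian Is Nearly Singular.}
Our functions are even, so we measure distances as angles between lines. For $z\in\sph$ and an integer $T\ge1$ consider the Jackson kernel
$$\phi_{z,T}(x)=\left(\frac{\sin T\gamma}{T\sin\gamma}\right)^{4n},\qquad\gamma=\operatorname{dist}(x,z).$$
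It is the restriction of a form of degree $4n(T-1)$, and
\begin{equation}\label{jack}
0\le\phi_{z,T}\le1,\qquad\phi_{z,T}\le C(1+T\gamma)^{-4n},\qquad1-\phi_{z,T}\le CT\gamma.
\end{equation}
For $f\in P_{n,k}$ put $f^z(w)=f(\exp_z(w/k))$, where $w\in z^\perp\cong\R^m$. On $|w|\le1$, each derivative of $f^z$ of fixed order is at most $C\|f\|_\infty$.

\begin{lemma}\label{jets}
Fix $a>0$ and an integer $L$. Let $z_1,\dots,z_L$ have mutual distances at least $\frac12k^{a-1}$. Let $Jf$ be the list of the Taylor polynomials of degree $2n$ of $f^{z_1},\dots,f^{z_L}$ at $0$. For large $k$, the covariance of $kJX$ lies between $cI$ and $CI$, uniformly in the $z_i$.
\end{lemma}

\begin{proof}
The upper bound follows from \eqref{flat} and the derivative bound, applied to the $L^2(\Prob)$-valued form $X$. For the lower bound, fix a unit linear functional $\ell$ on the space of lists.

We first find $u\in P_{n,k}$ with $\ell(Ju)\ge1$ and $\|u\|_2^2\le C/D$. Take $z=z_i$ such that the $i$-th block of $\ell$ has norm at least $L^{-1/2}$. For a polynomial $q$ of degree at most $2n$ on $z^\perp$ with bounded coefficients, put
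$$u(x)=\phi_{z,\lfloor k/8n\rfloor}(x)\,\ip xz^{2n}\,q\left(k\,\frac{x-\ip xzz}{\ip xz}\right).$$
This is an even polynomial of degree at most $k$, and $|u|\le C(1+k\operatorname{dist}(x,z))^{-2n}$. Hence $\|u\|_2^2\le Ck^{-m}\le C/D$. For $i'\ne i$, the function $u^{z_{i'}}$ tends to $0$ on the unit ball and has bounded derivatives, so its Taylor coefficients tend to $0$. The function $u^z$ converges smoothly to $q$ times a fixed function equal to $1$ at the origin. Multiplication by that function is invertible on Taylor polynomials, so a suitable $q$ gives $\ell(Ju)\ge1$.

Next put $\omega_j=k^2D\en_j/h_j$. By (F1) and Lemma \ref{vollow}, $\sum(h_j/D)\ln\omega_j\ge-C$. By Proposition \ref{enup}, $\omega_j\le C(k/j)^4$. So by \eqref{cheb} the positive terms of this sum add up to at most $C$. Consequently, for $0<\eta<1$, the span $E$ of $H_0$ and the spaces $H_j$ with $\omega_j<\eta$ has dimension at most $1+CD/\ln(1/\eta)$.

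Since $E$ is rotation invariant, the projection of $u$ to $E$ has supremum norm at most $\sqrt{\dim E}\,\|u\|_2$. For a small constant $\eta$, the projection $u'$ of $u$ to $E^\perp$ therefore satisfies $\ell(Ju')\ge1/2$. By Cauchy--Schwarz,
$$\Var\ell(JX)\ge\frac{\ell(Ju')^2}{\ip{\Gamma^{-1}u'}{u'}}\ge\frac{\eta}{4k^2D\|u\|_2^2}\ge\frac c{k^2}.\qedhere$$
\end{proof}

Let $s(x)\ge0$ be the least eigenvalue of $I+A_X(x)$.

\begin{lemma}\label{sparse}
Fix $0<\eps<1/4$ and an integer $L>4m/\eps$, and put $a=\eps/(12m)$. With high probability there are $k^{3a-1}$-separated sets $Z_1,\dots,Z_L$ such that every $x$ with $s(x)<k^{-\eps}$ lies within $k^{a-1}$ of their union.
\end{lemma}

\begin{proof}
We work on the event in \eqref{flat}. Put $\delta=k^{-\eps/2m}$ and fix a maximal $\delta/k$-separated set, which we call the net. A net point is \emph{bad} if $s<k^{-\eps}$ somewhere within $\delta/k$ of it.

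Let $x=\exp_z(w/k)$ with $|w|\le\delta$. By \eqref{b}, the eigenvalues of $A_X(x)$ are those of $k\nabla^2X^z(w)$ together with $0$, up to an error $O(\sqrt k\|X\|_\infty)=o(k^{-\eps})$. Let $q_z$ be the Taylor polynomial of degree $2n=2m+2$ of $kX^z$. Replacing $k\nabla^2X^z$ by $\nabla^2q_z$ adds an error $O(\delta^{2m+1}\ln k)=o(k^{-\eps})$. Since $s\ge0$ everywhere, a bad point $z$ satisfies
$$|\Phi(q_z)|\le2k^{-\eps},\qquad\text{where}\quad\Phi(q)=1+\min_{|w|\le\delta}\lambda_{\min}(\nabla^2q(w)).$$

Take net points $z_1,\dots,z_L$ as in Lemma \ref{jets}. By that lemma and (F3), the joint density of the $q_{z_i}$ is at most $Ce^{-c|\cdot|}$. Note that $\Phi(q+t|w|^2/2)=\Phi(q)+t$. Integrating first along these $L$ directions, we see that all $L$ points are bad with probability at most $Ck^{-\eps L}$. The number of $L$-tuples of net points of diameter at most $3k^{3a-1}$ is at most $Ck^m(k^{3a}/\delta)^{mL}=Ck^{m+3\eps L/4}$. By the choice of $L$, with high probability no such separated tuple is entirely bad.

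Now let $Z$ be a maximal $k^{a-1}$-separated subset of $\{s<k^{-\eps}\}$. Passing to nearest net points, we see that every ball of radius $k^{3a-1}$ contains fewer than $L$ points of $Z$. Greedy coloring splits $Z$ into the required sets.
\end{proof}

\subsection{The Top Component.}

\begin{prop}\label{enlow}
For fixed $n\ge6$ we have $\en_k=k^{-3+o(1)}$.
\end{prop}

\begin{proof}
The upper bound is in Proposition \ref{enup}. For the lower bound, fix $\theta\in H_k$ with $\|\theta\|_2=1$ and $\|\theta\|_\infty\le C\sqrt{\ln k}$. A normalized Gaussian harmonic has this property with positive probability, by a union bound over a net. Let $\Theta$ be its symmetric $k$-linear form.

Take $\eps,a,L,Z_l$ from Lemma \ref{sparse}, and let $p$ be a large fixed integer. Put $T=\lfloor k^{1-2a}\rfloor$ and $t=4n(T-1)$. We define tensor-valued forms of degree $t$, and a form of degree $k$, by
$$\Psi_l(x)=x^{\otimes t}-\sum_{z\in Z_l}\phi_{z,T}(x)\,z^{\otimes t},\qquad u(x)=\Theta\left(x^{\otimes(k-Lpt)}\otimes\Psi_1(x)^{\otimes p}\otimes\dots\otimes\Psi_L(x)^{\otimes p}\right).$$

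We measure tensors in the projective norm, in which $\|x^{\otimes t}-z^{\otimes t}\|\le t\operatorname{dist}(x,z)$. By \eqref{jack} and the separation of $Z_l$, the values $\phi_{z,T}(x)$ over all $z\in Z_l$ except the one nearest to $x$ add up to at most $Ck^{-a}$. Hence $\|\Psi_l\|\le3$ on the sphere, and $\|\Psi_l\|\le Ck^{-a}$ within $2k^{a-1}$ of $Z_l$. Banach's theorem now gives three estimates:
\begin{itemize}
\item[(i)] $\|u\|_\infty\le C\sqrt{\ln k}$;
\item[(ii)] $|u|\le Ck^{-ap}\sqrt{\ln k}$ within $2k^{a-1}$ of $Z=\bigcup Z_l$;
\item[(iii)] $|u-\theta|\le C\sqrt{\ln k}\,\sum_{z\in Z}\phi_{z,T}$.
\end{itemize}
We have $|Z|\le Ck^{(1-3a)m}$ and $\int\phi_{z,T}\,d\sigma\le CT^{-m}$. So (iii) implies $\|u-\theta\|_1\le Ck^{-am}\sqrt{\ln k}$. Thus $\ip u\theta=1+o(1)$ and $\bar u:=\int u\,d\sigma=o(1)$.

By (i) and \eqref{b}, $\|A_u(x)\|\le Ck\sqrt{\ln k}$ for all $x$. Suppose now that $s(x)<k^{-\eps}$. On the unit ball $u^x$ satisfies (ii), and its third derivatives are $O(\sqrt{\ln k})$. By interpolation, its derivatives of order at most two at $0$ are $O(k^{-ap/3}\sqrt{\ln k})$. If $p$ is large enough, \eqref{b} gives $\|A_u(x)\|\le D^{-2}$. On the other hand, with probability $(1-D^{-2})^D\to1$ we have $\min s=1-g(X)\ge D^{-2}$.

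Put $W=k^{-1-2\eps}$. The two bounds on $A_u$ show that with high probability $2W\|A_u(x)\|\le s(x)/2$ for all $x$. The form $v=2W(u-\bar u(1+X))$ lies in $M$, and
$$A_{1+X\pm v}=(1\mp2W\bar u)(I+A_X)\pm2WA_u\succeq0,\qquad\ip v\theta=(2+o(1))W.$$
By Proposition \ref{lower}, $\en_k/h_k=\Var\ip\theta X\ge cW^2/D$. Since $h_k/D\asymp1/k$, we get $\en_k\ge ck^{-3-4\eps}$, and $\eps$ was arbitrary.
\end{proof}

\section{Application to Sums of Squares.}\label{sos}

Both bounds on $\zeta(X)$ come from squares of harmonics of degree $d$. For the upper bound we write down a Gram matrix of $X$ on $H_d$. For the lower bound we apply the mean width argument of \cite{B1} inside $H_k$ alone. Nonnegative binary forms are sums of squares, so we assume $n\ge3$. Put $\nu=(n-2)/2$.

\subsection{Gram Matrices on $H_d$.}
For $f\in P_{n,k}$ let $T_f$ be the symmetric operator on $H_d$ with $\ip{T_fq}q=\int fq^2d\sigma$. Fix an orthonormal basis $q_i$ of $H_d$. We say that a symmetric operator $Y$ \emph{represents} the form $h_d^{-1}\sum Y_{ii'}q_iq_{i'}$. The identity represents $1$, and positive semidefinite operators represent sums of squares.

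Let $\gamma_j=h_d\int G_d(x_1)^2G_j(x_1)\,d\sigma$, and let $f$ have harmonic components $f_j$. By the Funk--Hecke formula,
\begin{equation}\label{rep}
T_f\ \text{ represents }\ \sum_j\gamma_jf_j,\qquad\tr T_f^2=h_d\sum_j\gamma_j\|f_j\|_2^2.
\end{equation}
Write $(\nu)_i$ for the rising factorial, and put $a_i=(\nu)_i/i!$ and $a'_i=(2\nu)_i/i!$. Dougall's linearization formula \cite[Theorem 6.8.2]{AAR}, in our normalization, states that
\begin{equation}\label{doug}
\gamma_{k-2r}=\frac{d+\nu}{k-r+\nu}\cdot\frac{a_r\,a_{d-r}^2\,a'_{k-r}}{a_{k-r}\,a'_d\,a'_{k-2r}},\qquad0\le r\le d.
\end{equation}
For fixed $n$ we have $a_i\asymp(i+1)^{\nu-1}$ and $a'_i\asymp(i+1)^{2\nu-1}$. So for $j=2,4,\dots,k$,
\begin{equation}\label{gam}
\gamma_j\asymp\frac1j\left(\frac{k-j+1}{k}\right)^{\nu-1},\qquad\text{and in particular}\quad\gamma_k\asymp k^{-\nu}.
\end{equation}

\begin{lemma}\label{zup}
For fixed $n$ we have $\E\zeta(X)\le C(\ln k)^{3/2}\big(\sum_j\en_j/\gamma_j\big)^{1/2}$, with $C$ depending on $n$.
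\end{lemma}

\begin{proof}
The operator $Y=\sum_jT_{X_j}/\gamma_j$ represents $X$, so $\zeta(X)\le\|Y\|$. We bound its norm by an entrywise use of the Poincar\'e inequality, in the spirit of \cite{HT}. By rotation invariance $\E Y^p=\mu_pI$ for scalars $\mu_p$, and $\mu_2=\sum\en_j/\gamma_j$ by \eqref{rep}. Write $Y=\sum\xi_iY_i$ with $\xi=\Gamma^{-1/2}X$. Then $\sum Y_i^2=\mu_2I$.

Computing in an eigenbasis of $Y$, we see that $\|\partial Y^p/\partial\xi_i\|_{HS}^2\le p^2\tr(Y^{2p-2}Y_i^2)$. Applying (F2) to the entries of $Y^p$ gives
$$\mu_{2p}-\mu_p^2\le p^2s^2\mu_{2p-2},\qquad s^2=C\mu_2\ln k\ge\mu_2.$$
We deduce by induction that $\mu_p\le(ps)^p$ for $p=2,4,8,\dots$. Indeed, suppose that this holds for $p$ and that $\mu_{2p}>(2ps)^{2p}$. Dividing by $\mu_{2p}$ and using $\mu_{2p-2}\le\mu_{2p}^{1-1/p}$ gives $1-4^{-p}\le1/4$, which is false. Finally $\E\|Y\|\le(h_d\mu_p)^{1/p}$, and we take $p\asymp\ln k$.
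\end{proof}

\begin{lemma}\label{zlow}
For all $n\ge3$, $d\ge1$ and $t>0$, with an absolute constant $C$,
$$\Prob(\zeta(X)\le t)\le\left(\frac{Ct^2\gamma_k\ln h_d}{\en_k}\right)^{h_k/2}.$$
\end{lemma}

\begin{proof}
Let $B\subset H_k$ be the convex hull of the components $(q^2)_k$, where $q\in H_d$ and $\|q\|_2\le1$. For any form $q$ of degree $d$, the component $(q^2)_k$ depends only on the projection of $q$ to $H_d$. If $t+X$ is a sum of squares, the squared norms of the forms being squared add up to $t$. Hence $X_k\in tB$.

Let $G$ be a standard Gaussian vector in $H_k$. Then $\max_{f\in B}\ip Gf\le\|T_G\|$, and $\E T_G^2=h_k\gamma_kI$ by invariance and \eqref{rep}. The bound for Gaussian matrix series \cite[Chapter 4]{T} gives
$$\E\|T_G\|\le C\sqrt{\ln h_d}\,\|\E T_G^2\|^{1/2}=C\sqrt{h_k\gamma_k\ln h_d}.$$
By (F5), $\Vol(tB)\le(Ct^2\gamma_k\ln h_d/h_k)^{h_k/2}$. By (F1), the density of $X_k$ is at most $(Ch_k/\en_k)^{h_k/2}$. Multiplying the two bounds proves the lemma.
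\end{proof}

\subsection{The Threshold.}

\begin{proof}[Proof of Theorem \ref{exponent} and Theorem \ref{main}(b)]
Fix $n\ge3$. By Proposition \ref{enup} and \eqref{gam},
$$\sum_j\frac{\en_j}{\gamma_j}\le C\sum_{j\le k/2}\left(\frac jk\right)^{n-1}\min\left(1,\frac{k^2}{j^4}\right)+Ck^{\nu-3}\sum_{r=1}^kr^{1-\nu}.$$
The first term is $O(k^{-1/2})$ for $n\ge3$, and $O(k^{-1})$ for $n\ge5$. The second is $O((k^{-1}+k^{(n-8)/2})\ln k)$. By Lemma \ref{zup},
$$\E\zeta(X)\le Ck^{-1/4}\ln^2k\quad(3\le n\le7),\qquad\E\zeta(X)\le Ck^{(n-8)/4}\ln^2k\quad(n\ge6).$$
Since $\pi(n,d)=\Prob(\zeta(X)\le1)$, Markov's inequality gives Theorem \ref{main}(b) and the upper bound in Theorem \ref{exponent}.

For $n\ge6$, Proposition \ref{enlow} and \eqref{gam} turn Lemma \ref{zlow} into
\begin{equation}\label{tail}
\Prob(\zeta(X)\le t)^{1/h_k}\le t\,k^{-(n-8)/4+o(1)}.
\end{equation}
This gives the lower bound in Theorem \ref{exponent}.
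\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
For $n=9$ and $n=10$ take $t=1$ in \eqref{tail}. For $n\ge11$ we use a cruder bound on $\en_k$ whose constants are absolute. We have
$$\frac{h_k}{D}\ge1-\frac{k(k-1)}{(n+k-1)(n+k-2)}\ge\frac1\kappa.$$
By (F6), the density of $X_k$ is at most $(e\kappa)^{h_k}/\Vol(\K\cap H_k)$. So (F1) and Lemma \ref{vollow} give $\en_k\ge c/(\kappa^4n\ln k)$. By Lemma \ref{zlow} and \eqref{doug} with $r=0$,
\begin{equation}\label{unif}
\pi(n,d)^{2/h_k}\le C\kappa^4\,n\ln k\,\ln h_d\cdot\frac{(\nu)_d}{(2\nu)_d}\cdot\frac{(d+1)_d}{(d+\nu)_d}.
\end{equation}

Suppose that $d\ge n$. Then $\kappa\le Cd$ and $\ln h_d\le n\ln(d+1)$. The first fraction decreases in $\nu$, and $\nu\ge9/2$, so it is at most $Cd^{-9/2}$. The second is at most $(2d/(2d+\nu-1))^d\le e^{-cn}$. Thus \eqref{unif} is at most $Cd^{-1/2}\ln^2d$.

Suppose that $2\le d<n$. Then $\kappa\le3$ and $\ln h_d\le d\ln n$. The first fraction is at most $((\nu+d)/(2\nu+d))^d\le e^{-cd}$. The second is at most $(d+1)(d+2)/\nu^2$. Thus \eqref{unif} is at most $Cn^{-1}\ln n$.

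In both cases the bound tends to $0$ as $n+d\to\infty$.
\end{proof}

\end{document}
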